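\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\e}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ind}{Ind}

\title{A Short Comparison of Two Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of D.~Kim, conjectured by Lusztig, on a reductive group over $\overline{\F_q}[\e]/(\e^r)$ with $r\geq 2$. The theorem says that a generic local system on a maximal torus gives the same complex whether it is induced from a Borel subgroup or from the subgroup used by G\'erardin. We identify each of the two complexes with a third one in a single step, by integrating an affine linear function over a unipotent group. The argument is uniform in $r$ and needs neither the Campbell--Hausdorff formula nor perverse sheaves. The equality of the two induced characters follows.
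\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of D.~Kim's paper \cite{kim}, which established a conjecture of Lusztig \cite[Section 4]{charring}. The setting is as follows. The field $\kk$ is an algebraic closure of $\F_q$, of characteristic $p$. We fix a connected reductive group $G$ over $\kk$ and a Borel subgroup $B=TU$, with maximal torus $T$ and unipotent radical $U$. The corresponding Lie algebras are $\fg,\fb,\ft,\fn$. For $m\geq 1$ put $\kk_m=\kk[\e]/(\e^m)$ and $\fg_m=\fg\otimes\kk_m$, and view $G_m=G(\kk_m)$ as an algebraic group over $\kk$. The same notation applies to $B,T,U$ and their Lie algebras.

Fix $r\geq 2$ and put $r'=\lfloor r/2\rfloor$, $r''=\lceil r/2\rceil$. Let $G_r^i$ be the kernel of $G_r\to G_i$, and let $U_r^i=U_r\cap G_r^i$. We consider the closed subgroups
\[
V=G_r^{r''},\qquad H=T_r\,U_r^{r'}\,V .
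\]
When the groups are defined over $\F_q$, a character of $T_r(\F_q)$ can be induced to $G_r(\F_q)$ through $B_r(\F_q)$ or, following G\'erardin \cite{gerardin}, through $H(\F_q)$. Lusztig attached a complex on $G_r$ to each construction, in \cite[Section 8]{chargen} and \cite[Section 1]{charring}. He conjectured that the two agree in the generic case, and proved it for $r\leq 4$.

Kim's proof for all $r$ joins the two underlying varieties by a chain of $2r'$ closed embeddings, and shows that the complement at each step contributes nothing. It rests on six lemmas about Campbell--Hausdorff polynomials and on Lusztig's treatment of two of the steps. Later, Bezrukavnikov and Chan \cite{bc} proved that the first complex is an intersection cohomology complex. Ivanov, Nie and Yu \cite{iny} did the same for the second, and deduced that the two constructions agree. These works treat general parahoric subgroups, under some restrictions on $p$, and the comparison they give depends on the $t$-exactness of generic induction functors.

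From \cite{charring} and \cite{kim} we keep the variety in the middle of the chain, and the principle of cancelling along unipotent orbits on which a function is affine linear. What is new here is that the rest of the chain can be dropped. In \cite{kim} the unipotent group changes from step to step, and the function is expanded in exponential coordinates. We use the whole of $U_r$ on one side and the whole of $V$ on the other. The parameters of the local system are assembled into one element $A\in\ft_r$, and on $U_r$ we use the coordinate ${}^{u^{-1}}A-A$. The two functions are then exactly affine linear, and each is computed in one line (Lemma \ref{formulae}). The coordinate is classical over a field; see for instance \cite[Section 3.1]{cg}. Trading $U_r$ against $V$ is modelled on the usual proof that an induced representation does not depend on the choice of a polarization.

\section{Notation and the main theorem}\label{sec:main}

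We write $\cD(X)$ for the bounded derived category of constructible $\overline{\mathbb{Q}}_\ell$-sheaves on a variety $X$, where $\ell\neq p$. Fix a non-trivial character $\psi:\F_q\to\overline{\mathbb{Q}}_\ell^{\times}$. For a morphism $a:X\to\kk$, the Artin--Schreier sheaf $\cL_a$ is the $\psi$-part of the direct image of $\overline{\mathbb{Q}}_\ell$ under the covering $\lambda^q-\lambda=a$. The adjoint action is written ${}^gX$.

As in \cite{kim}, we assume that $p\geq r$. The exponentials $e^{\e^iX}\in G_r$, for $X\in\fg$ and $i\geq1$, are then defined and are compatible with homomorphisms of algebraic groups. They give an isomorphism of varieties \cite[1.2]{charring}
\begin{equation}\label{coord}
G\times\fg^{r-1}\xrightarrow{\ \simeq\ }G_r,\qquad (y,Y_1,\dots,Y_{r-1})\mapsto y\,e^{\e Y_1}\cdots e^{\e^{r-1}Y_{r-1}} .
\end{equation}
It restricts to an isomorphism of varieties $B\times\fb^{r-1}\simeq B_r$ and to an isomorphism of groups $T\times\ft^{r-1}\simeq T_r$.

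The remaining data are a non-degenerate $G$-invariant symmetric bilinear form $\langle\ ,\ \rangle$ on $\fg$, elements $A_1,\dots,A_{r-1}\in\ft$, and a character sheaf $\cE$ on $T$. (The proof works for any $\cE\in\cD(T)$.) By $T$-invariance, two weight spaces of $\fg$ are orthogonal unless their weights add up to zero. Hence $\fn^\perp=\fb$. Define
\[
\phi:G_r\to\kk,\qquad \phi\big(y\,e^{\e Y_1}\cdots e^{\e^{r-1}Y_{r-1}}\big)=\sum_{i=1}^{r-1}\langle A_i,Y_i\rangle .
\]
Since $T$ fixes each $A_i$, the function $\phi$ is invariant under conjugation by $T$. If the reduction of $z\in G_r$ modulo $\e$ lies in $B$, we write $\bar z$ for its image in $B/U=T$.

The two varieties to be compared are
\begin{align*}
\cX&=\{(Tg,g')\in(T\backslash G_r)\times G_r\mid gg'g^{-1}\in B_r\},\\
\cY&=\{(Tg,g')\in(T\backslash G_r)\times G_r\mid gg'g^{-1}\in H\}.
\end{align*}
The formulae
\begin{equation}\label{maps}
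(Tg,g')\mapsto g',\qquad (Tg,g')\mapsto\overline{gg'g^{-1}},\qquad (Tg,g')\mapsto\phi(gg'g^{-1})
\end{equation}
define morphisms $\pi,\iota,h$ from $\cX$, and $\pi',\iota',h'$ from $\cY$, to $G_r$, $T$, $\kk$ respectively. These are the morphisms of \cite[Section 2]{kim}. There the coordinates \eqref{coord} of $gg'g^{-1}$ are called $(xyx^{-1},{}^x\cU_1,\dots,{}^x\cU_{r-1})$, and $h,h'$ are written as $\sum_i\langle A_i,{}^x\cU_i\rangle$. Put
\[
L=\pi_!(\iota^*\cE\otimes\cL_h),\qquad L'=\pi'_!(\iota'^*\cE\otimes\cL_{h'}).
\]

\begin{theorem}[Kim \cite{kim}]\label{main}
Suppose that $p\geq r$ and that $A_{r-1}$ is regular semisimple. Then $L\simeq L'$ in $\cD(G_r)$.
\end{theorem}

From now on $A_{r-1}$ is regular semisimple, so that $d\alpha(A_{r-1})\neq0$ for every root $\alpha$.

\section{Strategy of the proof}

Let $K=B_rV$. This is the inverse image of $B_{r''}$ in $G_r$, and it contains $B_r$ and $H$ as closed subgroups. For $S\in\{B_r,H,K\}$ put
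\[
\cZ_S=\{(Tg,g')\in(T\backslash G_r)\times G_r\mid gg'g^{-1}\in S\}.
\]
Thus $\cX=\cZ_{B_r}$ and $\cY=\cZ_H$ are closed in $\cZ=\cZ_K$, which is the variety $\cX_{r''}=\cY_0$ of \cite[Section 3]{kim}. The formulae \eqref{maps} define morphisms $\hat\pi,\hat\iota,\hat h$ on $\cZ$. Set $\cF=\hat\iota^*\cE\otimes\cL_{\hat h}$. Restriction to $\cX$ and to $\cY$ gives distinguished triangles
\begin{equation}\label{triangles}
M\to\hat\pi_!\cF\to L\xrightarrow{+1},\qquad M'\to\hat\pi_!\cF\to L'\xrightarrow{+1},
\end{equation}
where $M$ and $M'$ are the direct images with compact support of $\cF|_{\cZ-\cX}$ and $\cF|_{\cZ-\cY}$ in $G_r$. Theorem \ref{main} will follow once we know that $M=M'=0$. Both vanishings come from the next lemma, a form of the principle in \cite[1.3]{charring}.

\begin{lemma}\label{criterion}
Let $(S,N)$ be $(B_r,U_r)$ or $(H,V)$. Suppose that for each $z\in K-S$ the function
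\[
\phi_z:N\to\kk,\qquad \phi_z(n)=\phi(nzn^{-1}),
\]
is non-constant and affine linear under some isomorphism of varieties $N\simeq\mathbb{A}^s$. Then $(\hat\pi|_{\cZ-\cZ_S})_!(\cF|_{\cZ-\cZ_S})=0$.
\end{lemma}

\begin{proof}
In both cases $TN=T\ltimes N$ is a subgroup of $S$. The restriction of $\hat\pi$ factors through
\[
\cZ-\cZ_S\to(TN\backslash G_r)\times G_r,\qquad (Tg,g')\mapsto(TNg,g').
\]
By proper base change, it is enough to show that $\cF$ has no compactly supported cohomology on the fibre through any point $(Tg,g')$. Put $z=gg'g^{-1}\in K-S$. As $K-S$ is stable under conjugation by $TN$, this fibre is $\{(Tng,g')\mid n\in N\}\simeq N$. On it $\hat\iota$ takes the constant value $\bar z$, and $\hat h$ is $\phi_z$. So we need $H^*_c(N,\cL_{\phi_z})=0$.

Choose coordinates $x_1,\dots,x_s$ on $N\simeq\mathbb{A}^s$ with $\phi_z=x_1$. The covering $\lambda^q-\lambda=x_1$ is again an affine space, so its total compactly supported cohomology has dimension one. The trivial character of $\F_q$ already contributes the one-dimensional summand $H_c^*(\mathbb{A}^s,\overline{\mathbb{Q}}_\ell)$. Hence the $\psi$-part is zero.
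\end{proof}

\section{Two formulae and a coordinate}

Put $\fv=\e^{r''}\fg_r$. Because $2r''\geq r$, the map $Y\mapsto e^Y=1+Y$ is an isomorphism from the vector group $\fv$ onto $V$, and $ge^Yg^{-1}=e^{{}^gY}$ for $g\in G_r$. Every element of $K$ can be written as $be^Y$ with $b\in B_r$ and $Y\in\fv$.

Extend $\langle\ ,\ \rangle$ to a $\kk_r$-bilinear form on $\fg_r$, and let $(X,Y)\in\kk$ be the coefficient of $\e^{r-1}$ in $\langle X,Y\rangle$. The form $(\ ,\ )$ is $G_r$-invariant, and with respect to it
\begin{equation}\label{perp}
\fn_r^\perp=\fb_r,\qquad \fv^\perp=\e^{r'}\fg_r .
\end{equation}
Finally, put
\[
A=A_{r-1}+\e A_{r-2}+\dots+\e^{r-2}A_1\in\ft_r,
\]
so that $(A,\sum_{i\geq1}\e^iY_i)=\sum_{i\geq 1}\langle A_i,Y_i\rangle$ for $Y_1,\dots,Y_{r-1}\in\fg$.

We need two properties of $\phi$. First, $V$ is abelian, so right multiplication by $e^Y$, where $Y=\sum_{i\geq r''}\e^iY_i$, just adds $Y_i$ to the $i$-th coordinate in \eqref{coord} for each $i\geq r''$. Therefore
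\begin{equation}\label{additive}
\phi(ge^Y)=\phi(g)+(A,Y)\qquad(g\in G_r,\ Y\in\fv).
\end{equation}
Second, the homomorphism $\sigma:B_r\to T_r$ induced by $B\to B/U=T$ replaces each coordinate $Y_i\in\fb$ by its $\ft$-component. Since $\langle\ft,\fn\rangle=0$, we have $\phi=\phi\circ\sigma$ on $B_r$. As $\phi$ is a homomorphism on $T_r$, it follows that
\begin{equation}\label{hom}
\phi|_{B_r}:B_r\to\kk\ \text{ is a homomorphism.}
\end{equation}

\begin{lemma}\label{formulae}
Let $z=be^Y$ with $b\in B_r$ and $Y\in\fv$. For $u\in U_r$ and $Z\in\fv$ we have
\begin{align}
\phi(uzu^{-1})&=\phi(z)+({}^{u^{-1}}A-A,\,Y),\label{formulaU}\\
\phi(e^Zze^{-Z})&=\phi(z)+({}^{b}A-A,\,Z).\label{formulaV}
\end{align}
\end{lemma}

\begin{proof}
We have $uzu^{-1}=(ubu^{-1})\,e^{{}^uY}$. By \eqref{additive} and \eqref{hom}, the value of $\phi$ at this element is $\phi(b)+(A,{}^uY)$, while $\phi(z)=\phi(b)+(A,Y)$. Likewise $e^Zze^{-Z}=z\,e^{{}^{b^{-1}}Z-Z}$, where $\phi$ takes the value $\phi(z)+(A,{}^{b^{-1}}Z-Z)$. Both formulae now follow from the invariance of $(\ ,\ )$.
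\end{proof}

The regularity of $A_{r-1}$ enters only through the following lemma.

\begin{lemma}\label{orbit}
Let $1\leq m\leq r$, and read $A$ modulo $\e^m$. Then $u\mapsto{}^uA-A$ is an isomorphism of varieties $U_m\to\fn_m$.
\end{lemma}

\begin{proof}
List the positive roots $\alpha_1,\dots,\alpha_\nu$ in order of non-decreasing height. Choose parametrizations $x_i$ of their root subgroups, with tangent vectors $E_i\in\fn$, and use the coordinates $u=x_1(c_1)\cdots x_\nu(c_\nu)$ on $U$. For $a\in\ft$ we have ${}^ua-a\in\fn$, and its $E_i$-coefficient is a polynomial in $a$ and the $c_j$. By $T$-equivariance, a monomial $\prod_jc_j^{n_j}$ can occur in it only if $\sum_jn_j\alpha_j=\alpha_i$. Such a monomial is either $c_i$ or involves only roots of smaller height. Since $[E_i,a]=-d\alpha_i(a)E_i$, the $E_i$-coefficient has the form
\[
-d\alpha_i(a)\,c_i+P_i(a;c_1,\dots,c_{i-1}).
\]
These polynomial identities remain valid for points with values in $\kk_m$. For $a=A$, each $d\alpha_i(A)$ is a unit of $\kk_m$, its constant term being $d\alpha_i(A_{r-1})\neq0$. Solving for $c_1,c_2,\dots,c_\nu$ in turn gives a polynomial inverse.
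\end{proof}

\section{Vanishing of $M$}

We apply Lemma \ref{criterion} to $(S,N)=(B_r,U_r)$. Let $z=be^Y\in K-B_r$. By Lemma \ref{orbit} with $m=r$, the map $u\mapsto E={}^{u^{-1}}A-A$ identifies $U_r$ with the vector space $\fn_r$. In this coordinate, \eqref{formulaU} reads
\[
\phi_z(E)=\phi(z)+(E,Y),
\]
which is affine linear. Since $z\notin B_r$, we have $Y\notin\fb_r=\fn_r^\perp$, so $\phi_z$ is not constant. Hence $M=0$.

\section{Vanishing of $M'$}

We apply Lemma \ref{criterion} to $(S,N)=(H,V)$. Let $z=be^Y\in K-H$. In the coordinate $Z\in\fv$ on $V$, \eqref{formulaV} reads
\[
\phi_z(Z)=\phi(z)+({}^bA-A,Z),
\]
which is affine linear. Write $b=ut$ with $u\in U_r$ and $t\in T_r$, so that ${}^bA={}^uA$. Since $z\notin H$, we have $u\not\equiv1$ modulo $\e^{r'}$. Lemma \ref{orbit} with $m=r'$ then gives ${}^bA-A\notin\e^{r'}\fg_r=\fv^\perp$, so $\phi_z$ is not constant. Hence $M'=0$.

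By \eqref{triangles}, the restriction morphisms $L\leftarrow\hat\pi_!\cF\to L'$ are both isomorphisms. This completes the proof of Theorem \ref{main}.\qed

\section{Equality of the induced characters}

For completeness we derive the two consequences given in \cite[Section 7]{kim}. Note first that $\phi$ is a homomorphism on $H$ as well as on $B_r$. Indeed, let $b_1,b_2\in T_rU_r^{r'}$ and $Z_1,Z_2\in\fv$. By \eqref{additive} and \eqref{hom},
\[
\phi(b_1e^{Z_1}b_2e^{Z_2})=\phi(b_1)+\phi(b_2)+({}^{b_2}A,Z_1)+(A,Z_2),
\]
and $({}^{b_2}A,Z_1)=(A,Z_1)$ because ${}^{b_2}A\equiv A$ modulo $\e^{r'}$. In \cite{kim} the data on $H$ are pulled back along a retraction $H\to T_r$, whose kernel consists of elements with coordinates $y=1$ and $Y_i\in\ft^\perp$. The homomorphisms $\phi$ and $z\mapsto\bar z$ are trivial on this kernel, so they give the same data.

Let $S$ be $B_r$ or $H$. By the preceding paragraph, the three morphisms \eqref{maps} descend from $\cZ_S$ to
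\[
\tilde\cZ_S=\{(Sg,g')\in(S\backslash G_r)\times G_r\mid gg'g^{-1}\in S\}.
\]
Let $\tilde L_S\in\cD(G_r)$ be obtained from $\tilde\cZ_S$ in the same way as $L$ is obtained from $\cX$.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, $\tilde L_{B_r}\simeq\tilde L_H$.
\end{cor}

\begin{proof}
Both $B_r$ and $H$ are connected solvable groups with maximal torus $T$. Both have dimension $r\dim\fb$, because $r'+r''=r$. So in each case $\cZ_S\to\tilde\cZ_S$ is smooth, and its fibres are affine spaces of dimension $d=r\dim\fb-\dim T$. Thus $L\simeq\tilde L_{B_r}[-2d](-d)$ and $L'\simeq\tilde L_H[-2d](-d)$, and Theorem \ref{main} applies.
\end{proof}

Suppose now that $G$, $B$, $T$ and the linear forms $\langle A_i,\cdot\rangle$ on $\ft$ are defined over $\F_q$. Then so is $\phi$. For a character $\chi$ of $T(\F_q)$, the function $\theta(z)=\chi(\bar z)\,\psi(\phi(z))$ on $K(\F_q)$ restricts to a character of $B_r(\F_q)$ and to a character of $H(\F_q)$.

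\begin{theorem}
With these assumptions and the hypotheses of Theorem \ref{main},
\[
\Ind_{B_r(\F_q)}^{G_r(\F_q)}\theta=\Ind_{H(\F_q)}^{G_r(\F_q)}\theta .
\]
\end{theorem}

\begin{proof}
Take for $\cE$ the rank one local system with trace function $\chi$, and normalize $\cL_a$ to have trace function $\psi\circ a$. The isomorphisms $L\leftarrow\hat\pi_!\cF\to L'$ are restrictions to subvarieties defined over $\F_q$, so they commute with Frobenius. By Grothendieck's trace formula and Lang's theorem, the traces on the stalks of $L$ and $L'$ at $g'\in G_r(\F_q)$ are
\[
\frac{1}{|T(\F_q)|}\sum_{\substack{g\in G_r(\F_q)\\ gg'g^{-1}\in S}}\theta(gg'g^{-1})
=q^d\,\big(\Ind_{S(\F_q)}^{G_r(\F_q)}\theta\big)(g'),
\]
with $S=B_r$ and $S=H$ respectively. These traces are equal, which proves the theorem.
\end{proof}

\end{document}
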